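\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\newtheorem*{mainone}{Theorem \ref{thm:uniform}}
\newtheorem*{maintwo}{Theorem \ref{thm:almost}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Deciding the Models of an Ehrenfeucht Theory from Its Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Ehrenfeucht theory is a complete theory with finitely many, but more than one, countable models. Morley's problem asks whether all of these models are decidable when all of the types are computable. The Ash--Millar problem asks the same with ``arithmetic'' in both places. We answer both questions positively for two classes: the almost $\omega$-categorical Ehrenfeucht theories, and those with a powerful type whose neighbourhoods are cut out by instances of one formula. In both classes, the degree of a powerful type is the least degree that decides a copy of every countable model. We do not settle the problems for arbitrary Ehrenfeucht theories.
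\end{abstract}

\section{Introduction}

Take a dense linear order without endpoints and name an increasing sequence $c_0<c_1<\cdots$ in it. In a countable model the sequence may be unbounded, it may have a supremum, or it may be bounded with no supremum, and this information determines the model. Each of the three models is decidable, that is, it has a copy whose elementary diagram is computable. A complete theory with finitely many countable models, but more than one, is called an \emph{Ehrenfeucht theory} after the author of this example. If such a theory is decidable, must its few models be decidable as well?

They need not be. Counterexamples were given by Lachlan (see \cite{Morley}) and Peretyat'kin \cite{Peretyatkin}, and Millar \cite{MillarPF} and Reed \cite{Reed} showed that the models can be arbitrarily high in the hyperarithmetic hierarchy. In these examples a model is hard to decide because it realizes a type which is hard to compute. It has remained unknown whether anything else can go wrong; see \cite{GK,Harizanov} for the history.

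\begin{question*}[Morley's problem]
If every type of an Ehrenfeucht theory is computable, is every countable model decidable?
\end{question*}

\begin{question*}[Ash and Millar \cite{AshMillar}]
If every type of an Ehrenfeucht theory is arithmetic, does every countable model have an arithmetic copy?
\end{question*}

\noindent Ash and Millar \cite{AshMillar} answered their question under the assumption that every complete extension of the theory by finitely many constants again has finitely many countable models. This assumption can fail, as Woodrow \cite{Woodrow} showed. Millar \cite{MillarDE} treated the case in which every countable model is homogeneous over some finite tuple. These are the closest earlier results that we know of. The difficulty in general is that a model need not be determined by the types that it realizes, so that one has to compute how the realizations fit together.

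A type $p$ is \emph{powerful} if every model realizing $p$ realizes all types of the theory. Benda \cite{Benda} showed that every Ehrenfeucht theory has one. Our hypothesis concerns this single type.

\begin{definition}
Let $\C$ be an $\omega$-saturated model. A type $t(x)$ is \emph{uniform} if there is a formula $\psi(x,e)$ such that for every $\theta\in t$ there is a tuple $e$ from $\C$ with
\[ t(\C)\subseteq\psi(\C,e)\subseteq\theta(\C). \]
\end{definition}

In Ehrenfeucht's example the type $\{x>c_n : n\in\omega\}$ is powerful, and the formula $x>e$ shows that it is uniform. The same formula works in Peretyat'kin's dense tree with an increasing sequence of constants. It also works, after conjoining a colour, in the coloured versions of both examples. Pillay and Tanovi\'c \cite[Section 3]{PT} survey these theories and remark that the known examples are essentially alike.

Say that a structure is \emph{$p$-decidable} if its elementary diagram is computable from $p$. Our main result is the following.

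\begin{theorem}\label{thm:uniform}
Let $T$ be an Ehrenfeucht theory with a uniform powerful type $p$. Every countable model of $T$ has a $p$-decidable copy.
\end{theorem}

\noindent The elementary diagram of a model realizing $p$ computes $p$, so the bound is exact. Taking $p$ to be computable, or arithmetic, answers the two questions for these theories.

The method also applies to a class studied by Ikeda, Pillay, and Tsuboi \cite{IPT}. A theory is \emph{almost $\omega$-categorical} if, for any types $t_1(x_1),\dots,t_n(x_n)$, the set $t_1(x_1)\cup\dots\cup t_n(x_n)$ has only finitely many completions.

\begin{theorem}\label{thm:almost}
Let $T$ be an almost $\omega$-categorical Ehrenfeucht theory and $p$ a powerful type of $T$. Every countable model of $T$ has a $p$-decidable copy.
\end{theorem}

These theorems fall short of a solution for all Ehrenfeucht theories. We do not know whether every Ehrenfeucht theory has a uniform powerful type, and we make no claim about the generic constructions of Sudoplatov \cite{Sudoplatov}. Most of the proof is general, however. We show that every countable model of an Ehrenfeucht theory is generic, in a suitable sense, relative to a finite tuple and finitely many invariant relations. If those relations can be filled out from inside by a definable family, then one first-order type codes the model. The extra hypotheses are used only to produce the definable families.

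\section{Decidable Copies from Approximated Types}

For the rest of the paper, $T$ is an Ehrenfeucht theory in a computable language and $p$ is a powerful type of $T$. Types are complete, have finitely many variables, and have no parameters. Letters such as $x$ and $a$ may denote finite tuples.

We begin with the only priority argument in the paper. Since no model realizing $p$ omits any type, the omitting types theorem gives, for each type $t(x)$, a formula $\chi(x,z)$ such that
\begin{equation}\label{eq:power}
\exists x\,\chi(x,z)\in p \qquad\text{and}\qquad p(z)\cup\{\chi(x,z)\}\vdash t(x).
\end{equation}
In particular, $p$ computes every type. It can even list them.

\begin{lemma}\label{lem:list}
There is a uniformly $p$-computable family $(t_\sigma)_{\sigma\in\omega^{<\omega}}$ such that $t_\emptyset=T$, each $t_\sigma$ is a type in the single variables $x_0,\dots,x_{|\sigma|-1}$, and the types $t_{\sigma i}$, $i\in\omega$, are exactly the extensions of $t_\sigma$ by one variable.
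\end{lemma}
\begin{proof}
Given $\chi(x_0,\dots,x_n,z)$ consistent with $p(z)$, go through the formulas $\xi(x_0,\dots,x_n)$ in order. Keep $\xi$ if it is consistent with $p$, $\chi$, and the earlier choices, and keep $\neg\xi$ otherwise. By \eqref{eq:power}, letting $\chi$ vary produces a list $r_0,r_1,\dots$ of all the $(n+1)$-types. Now let $|\sigma|=n$. To define $t_{\sigma i}$, go through the formulas again, deciding each as $r_i$ does unless this is inconsistent with $t_\sigma$ and the earlier choices. If $r_i$ extends $t_\sigma$, then $t_{\sigma i}=r_i$.
\end{proof}

The next proof combines the finite injury construction of decidable prime models, due to Goncharov and Nurtazin \cite{GN} and Harrington \cite{Harrington}, with Millar's method of omitting the non-principal types on a list \cite{MillarOT}. We give the details because we need this particular form.

\begin{theorem}\label{thm:approx}
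Let $b_0,b_1,\dots$ enumerate a model $G$ of $T$, possibly with repetitions. Suppose that the jump $p'$ can compute from $n$ a $p$-index for $\tp(b_0,\dots,b_n)$. Then $G$ has a $p$-decidable copy.
\end{theorem}
\begin{proof}
We first define the \emph{correct} strings $\sigma$, together with tuples $g_\sigma$ from $G$ realizing $t_\sigma$. The empty string is correct. Suppose that $\sigma$ is correct.
\begin{itemize}
\item If $|\sigma|$ is even, then $\sigma i$ is correct when $(g_\sigma,b_j)$ realizes $t_{\sigma i}$ for some $j$. We put $g_{\sigma i}=(g_\sigma,b_j)$ for the least such $j$.
\item If $|\sigma|=2n+1$, let $H(\sigma)$ be the least $i$ such that $(g_\sigma,b_n)$ realizes $t_{\sigma i}$. For this $i$, the string $\sigma i$ is correct and $g_{\sigma i}=(g_\sigma,b_n)$.
\end{itemize}
As $p'$ decides equality of $p$-computable types, it computes $H$ on the correct strings of odd length. Fix a total $p$-computable function $H_s(\sigma)$ which converges to $H(\sigma)$ on these strings.

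We carry out a Henkin construction with constants $c_0,c_1,\dots$. At each moment we have a sentence $\delta$, which only ever gets stronger, a string $\sigma$, and constants $d_0,\dots,d_{|\sigma|-1}$, not necessarily distinct. For a sentence $\varepsilon$ and $k\le|\sigma|$, let $\varepsilon^k(x_0,\dots,x_{k-1})$ be the result of existentially quantifying the Henkin constants in $\varepsilon\wedge\bigwedge_{i<k}x_i=d_i$. We always maintain that $\delta^{|\sigma|}\in t_\sigma$. This says that $\delta$ is consistent with $t_\sigma(d_0,\dots,d_{|\sigma|-1})$, and it survives shortening $\sigma$. Initially $\delta$ is valid and $\sigma$ is empty. Stage $s$ has three steps.
\begin{enumerate}
\item If $\sigma(k)\ne H_s(\sigma\res k)$ for some odd $k<|\sigma|$, replace $\sigma$ by $\sigma\res k$ for the least such $k$.
\item Lengthen $\sigma$ to length $s+1$, one position $k$ at a time. If $k=2n$, let $d_k=c_n$ and let $\sigma(k)$ be the least $i$ with $\delta^{k+1}\in t_{(\sigma\res k)i}$. If $k$ is odd, let $d_k$ be an unused constant and let $\sigma(k)=H_s(\sigma\res k)$.
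\item Let $\xi$ be the $s$th sentence. Let $\varepsilon$ be $\delta\wedge\xi$ or $\delta\wedge\neg\xi$, chosen so that $\varepsilon^{|\sigma|}\in t_\sigma$. If we chose $\xi=\exists u\,\rho(u)$, also conjoin $\rho(c)$ for an unused $c$. Say that an even $k<|\sigma|$ \emph{objects} if $\delta^{k+1}\wedge\neg\varepsilon^{k+1}$ is consistent with $t_{\sigma\res k}$. As long as some $k$ objects, take the least one, replace $\varepsilon$ by $\delta\wedge\neg\varepsilon^{k+1}(d_0,\dots,d_k)$, and replace $\sigma$ by $\sigma\res k$. When no $k$ objects, replace $\delta$ by $\varepsilon$. If there was an objection, repeat this step with the same $\xi$.
\end{enumerate}
Throughout step 3 we have $\varepsilon^{|\sigma|}\in t_\sigma$. Each objection shortens $\sigma$, so the step ends, and it ends with $\xi$ decided.

\begin{claim}
For each $k$, from some moment on we have $|\sigma|\ge k$, and $\sigma\res k$ and $d_0,\dots,d_{k-1}$ do not change. The final value of $\sigma\res k$ is correct.
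\end{claim}
\begin{proof}
Assume this for $k$, with final value $\tau$, and work after that moment. If $k$ is odd, position $k$ can only be removed in step 1. Once $H_s(\tau)$ has converged, it receives the value $H(\tau)$ permanently.

If $k$ is even, position $k$ is removed only when $k$ objects, and $d_k$ is the same each time the position is restored. Suppose that $k$ objects while $\sigma(k)=i$. No smaller position objects, so $\delta$ comes to imply $\neg\varepsilon^{k+1}(d_0,\dots,d_k)$, where $\varepsilon^{k+1}\in t_{\tau i}$. As $i$ was chosen least, $\delta$ is now inconsistent with $t_{\tau j}(d_0,\dots,d_k)$ for all $j\le i$. If this happened infinitely often, the set of all values of $\delta$ would be consistent with $t_\tau(d_0,\dots,d_{k-1})$ but with none of its extensions to $d_k$. This is impossible, so $\sigma(k)$ has a final value $i$.

From then on $k$ never objects, so $\delta^{k+1}$ does not change modulo $t_\tau$. Every sentence is eventually decided, and consistently with $t_{\tau i}(d_0,\dots,d_k)$. Hence $t_\tau\cup\{\delta^{k+1}\}\vdash t_{\tau i}$. Since $\exists x_k\,\delta^{k+1}\in t_\tau$, the type $t_{\tau i}$ is realized over $g_\tau$ in $G$. Thus $\tau i$ is correct.
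\end{proof}

The values of $\delta$ generate a complete $p$-computable Henkin theory extending $T$. Let $N$ be its canonical model. Sending the final $d_k$ to the $k$th entry of the tuples $g_\tau$, for final values $\tau$, defines an elementary map. It is defined on all of $N$ because $d_{2n}=c_n$, and it is onto $G$ because $d_{2n+1}$ is sent to $b_n$.
\end{proof}

\section{Generic Models}

A model which is prime over a finite tuple is described by the type of that tuple. We will describe the remaining models in the same way, after enlarging the supply of formulas.

\begin{definition}
A \emph{tower} is a list $\Y=(Y_1,\dots,Y_k)$ of new relation symbols, each interpreted in every model of $T$ by the recursion below. A \emph{$\Y$-formula} is a formula
\[ \exists u_1\cdots\exists u_m\,\bigl(Y_{i_1}(u_1)\wedge\dots\wedge Y_{i_m}(u_m)\wedge\theta(x,u_1,\dots,u_m)\bigr), \]
where $m\ge0$ and $\theta$ is a formula of the language of $T$. The \emph{$\Y$-type} $\tp^N_\Y(a)$ is the set of $\Y$-formulas true of $a$ in $N$.

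The empty list is a tower. If $\Y$ is a tower and $P$ is the $\Y$-type of a tuple in a countable model, then the tower $\Y^P$ is obtained by appending a symbol $Y$ with
\[ Y(N)=\{b : \tp^N_\Y(b)\subseteq P\}. \]
\end{definition}

Up to equivalence, the $\Y$-formulas include $Y_i(x)$ and are closed under conjunction and existential quantification. We call formulas of the language of $T$ \emph{first-order}. Since these are closed under negation, all tuples in $Y(N)$ have the same first-order type.

\begin{definition}
Let $P(z)$ be the $\Y$-type of a tuple in a countable model. A $\Y$-formula $\alpha(z,x)$ is \emph{$P$-consistent} if $\exists x\,\alpha\in P$. It is \emph{$P$-complete} if, in addition, $\alpha\wedge\beta\wedge\gamma$ is $P$-consistent whenever $\alpha\wedge\beta$ and $\alpha\wedge\gamma$ are, for $\Y$-formulas $\beta(z,x)$ and $\gamma(z,x)$. A $P$-complete $\alpha$ \emph{isolates} $b$ over $a$ in $G$ if
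\[ \tp^G_\Y(a,b)=\{\beta : \alpha\wedge\beta\text{ is $P$-consistent}\}. \]
A countable model $G$ is \emph{$P$-generic over $a$} if every tuple from $G$ is isolated over $a$ by a $P$-complete formula.
\end{definition}

\noindent Suppose that $G$ is $P$-generic over $a$. Taking $b$ empty shows that $\tp^G_\Y(a)=P$. Moreover, \emph{every} $P$-complete $\alpha$ true of $(a,b)$ isolates $b$. Indeed, let $\alpha'$ isolate $b$. If $\beta$ is true of $(a,b)$, then $\alpha\wedge\beta$ is $P$-consistent. Conversely, if $\alpha\wedge\beta$ is $P$-consistent, then so is $\alpha\wedge\alpha'\wedge\beta$, and hence $\beta$ is true of $(a,b)$.

For the empty tower, generic over $a$ just means atomic over $a$. The next lemma is a version of the usual existence theorem for atomic models; compare the infinitary versions in Montalb\'an \cite{Montalban}.

\begin{lemma}\label{lem:exist}
For every $\Y$-type $P$ realized in a countable model, some model is $P$-generic over some tuple.
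\end{lemma}
\begin{proof}
Give the set of models of $T$ with domain $\omega$ the topology with basic open sets $[\alpha(b)]=\{N : N\models\alpha(b)\}$, where $\alpha$ is a $\Y$-formula and $b$ is a tuple of numbers. For the empty tower this topology is Polish \cite[Section 11.4]{Gao}. Appending a symbol $Y$ makes the countably many closed sets $\{N : b\in Y(N)\}$ open, and this operation preserves being Polish \cite[13.2, 13.3]{Kechris}. Fix a tuple $a$ of numbers with the pattern of equalities given by $P$. We work in the nonempty closed subspace where $\tp^N_\Y(a)\subseteq P$.

Fix a tuple $b$. Every basic open set can be written as $[\gamma(a,b,c)]$, where $\gamma(z,x,u)$ specifies the equalities among $a,b,c$. By permuting the domain of a model realizing $P$, we see that such a set is nonempty exactly when $\gamma$ is $P$-consistent.

For each $\beta(z,x)$, let $D_{b,\beta}$ be the union of $[\beta(a,b)]$ and all the sets $[\alpha(a,b)]$ such that $\alpha\wedge\beta$ is not $P$-consistent. This open set is dense: given $\gamma$ as above, either $\gamma\wedge\beta$ is $P$-consistent, or we can take $\alpha=\exists u\,\gamma$.

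Let $E_b$ be the union of the sets $[\alpha(a,b)]$ with $\alpha$ $P$-complete. Suppose that a nonempty open set $U$ misses $E_b$. For any nonempty $[\gamma(a,b,c)]\subseteq U$, the formula $\exists u\,\gamma$ is not $P$-complete. So there are $\beta_1(z,x)$ and $\beta_2(z,x)$ which cut out disjoint nonempty open subsets of $[\gamma(a,b,c)]$. A given value of $\tp^N_\Y(a,b)$ can occur on at most one of them. Hence each value occurs on a nowhere dense subset of $U$. There are only countably many values, since $T$ has finitely many countable models, and this contradicts the Baire category theorem. Thus $E_b$ is dense.

Take $G$ in all of the sets $D_{b,\beta}$ and $E_b$. Given $b$, let $\alpha$ be $P$-complete and true of $(a,b)$. If $\beta$ is true of $(a,b)$, then $\alpha\wedge\beta$ is $P$-consistent. If $\beta$ is false, then some true $\alpha'$ is not $P$-consistent with $\beta$. As $\alpha$ is $P$-complete, $\alpha\wedge\beta$ is then not $P$-consistent. So $\alpha$ isolates $b$.
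\end{proof}

\begin{lemma}\label{lem:generic-decidable}
If $G$ is $P$-generic over $a$ and $P\le_T p$, then $G$ has a $p$-decidable copy.
\end{lemma}
\begin{proof}
Being $P$-consistent is $p$-computable, and being $P$-complete is $\Pi^0_1$ in $p$. Using $p'$, we choose $P$-complete formulas $\alpha_n(z,x_0,\dots,x_{n-1})$, where the $x_i$ are single variables and $\alpha_0$ is valid. At step $n$ we consider a $\Y$-formula $\beta(z,x_0,\dots,x_{k-1},u)$ with $k\le n$, arranging that each is considered infinitely often. If $\alpha_n\wedge\beta(z,x_0,\dots,x_{k-1},x_n)$ is $P$-consistent, choose $\alpha_{n+1}$ to be $P$-consistent with it. Otherwise choose $\alpha_{n+1}$ to be $P$-consistent with $\alpha_n$. The choice is possible because every $P$-consistent formula is satisfied in $G$ by a tuple, which is isolated.

Suppose that $b$ satisfies $\alpha_k$ over $a$, and let $c$ be an element of $G$. Since $\alpha_k$ isolates $b$, the tuple $b$ extends to one satisfying $\alpha_{k+1}$, and then to one satisfying $\alpha_n$ for any $n\ge k$. Let $\beta$ isolate $(b,c)$, and let $n\ge k$ be a step at which $\beta$ is considered. The first alternative applies at that step. So $\beta(z,x_0,\dots,x_{k-1},x_n)$ is $P$-consistent with $\exists x_k\cdots\exists x_{n-1}\,\alpha_{n+1}$, and the latter formula is true of $(a,b,c)$. That is, $b$ extends to a tuple which satisfies $\alpha_{n+1}$ and ends in $c$.

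A tuple satisfying $\alpha_{n+1}$ also satisfies $\alpha_n$. Repeating the extension therefore gives an enumeration $b_0,b_1,\dots$ of $G$ with $G\models\alpha_n(a,b_0,\dots,b_{n-1})$ for all $n$. The type of $(b_0,\dots,b_{n-1})$ consists of the first-order $\theta$ such that $\alpha_n\wedge\theta$ is $P$-consistent. Now apply Theorem \ref{thm:approx}.
\end{proof}

From now on, fix a countable model $M$ of $T$. We look for a tower for which $M$ is generic. The following notion tells us which relation to add next.

\begin{definition}
Let $P$ be the $\Y$-type of a tuple from $M$, and let $Y$ be the last symbol of $\Y^P$. We say that $P$ is \emph{cofinal} if for every tuple $c$ from $M$ there are $y\in Y(M)$ and a $\Y$-formula $\alpha$ such that $M\models\alpha(y,c)$ and, in every countable model $N$,
\[ y'\in Y(N)\text{ and }N\models\alpha(y',c')\quad\Longrightarrow\quad\tp^N_\Y(c')\subseteq\tp^M_\Y(c). \]
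\end{definition}

\begin{lemma}\label{lem:cofinal}
For every tower $\Y$ there is a cofinal $\Y$-type.
\end{lemma}
\begin{proof}
Let $a_n$ list the first $n$ elements of $M$, and let $Q_n=\tp^M_\Y(a_n)$. By Lemma \ref{lem:exist}, and since $T$ has finitely many countable models, one model $G$ is $Q_n$-generic over some tuple for all $n$ in an infinite set $I$. Let $P$ be any one of these $Q_n$, and let $G$ be $P$-generic over $g$.

It is enough to treat $c=a_n$ with $n\in I$, as other tuples are handled by quantifying out coordinates. Let $G$ be $Q_n$-generic over $h$. In $G$, let the $P$-complete formula $\alpha$ isolate $h$ over $g$, and let the $Q_n$-complete formula $\beta$ isolate $g$ over $h$. Since $h$ and $a_n$ have the same $\Y$-type, there is $y$ in $M$ with $M\models\alpha(y,a_n)\wedge\beta(a_n,y)$.

If $\gamma\in\tp^M_\Y(y)$, then $\beta\wedge\gamma$ is $Q_n$-consistent, so $G\models\gamma(g)$ and $\gamma\in P$. Thus $y\in Y(M)$. Now suppose that $y'\in Y(N)$ and $N\models\alpha(y',c')$. If $\gamma\in\tp^N_\Y(c')$, then $\alpha\wedge\gamma$ is $P$-consistent, so $G\models\gamma(h)$ and $\gamma\in Q_n$.
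\end{proof}

Let $\Y_0$ be the empty tower. Given $\Y_k$, fix a cofinal $\Y_k$-type $P_k$, and let
\[ \Y_{k+1}=\Y_k^{P_k}=(Y_1,\dots,Y_{k+1}). \]
We keep this sequence for the rest of the paper. The next theorem shows that each unsuccessful step produces a new isomorphism type. For related connections between the number of models and their Scott complexities, see Gonzalez, Rossegger, and Turetsky \cite{GRT}.

\begin{theorem}\label{thm:generic}
For some $k$, the model $M$ is $P_k$-generic over some tuple.
\end{theorem}
\begin{proof}
Suppose not. Let $G_k$ be $P_k$-generic over $a_k'$. We show that if $i<j$, then $G_j$ is not $P_i$-generic over any tuple. The models $G_k$ are then pairwise non-isomorphic, which is a contradiction.

Assume that $G_j$ is $P_i$-generic over $g$, so that $g\in Y_{i+1}(G_j)$. Let the $P_j$-complete formula $\gamma$ isolate $g$ over $a'_j$, and let $a$ be a tuple from $M$ with $\Y_j$-type $P_j$. There is $y\in Y_{i+1}(M)$ with $M\models\gamma(a,y)$. As $M$ is not $P_i$-generic over $y$, some tuple $b$ is not isolated over $y$ by any $P_i$-complete formula.

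Apply the cofinality of $P_i$ to the tuple $(y,b)$. This gives a $\Y_{i+1}$-formula $\eta$, true of $(y,b)$, such that every tuple satisfying $\eta$ in a countable model has its $\Y_i$-type contained in $\tp^M_{\Y_i}(y,b)$. The tuples $y$ and $b$ show that $\gamma\wedge\exists x\,\eta$ is $P_j$-consistent, so $G_j\models\eta(g,b')$ for some $b'$. Let the $P_i$-complete formula $\alpha$ isolate $b'$ over $g$. Then
\[ \{\beta : \alpha\wedge\beta\text{ is $P_i$-consistent}\}=\tp^{G_j}_{\Y_i}(g,b')\subseteq\tp^M_{\Y_i}(y,b). \]
In particular $M\models\alpha(y,b)$. Since $y\in Y_{i+1}(M)$, every $\beta\in\tp^M_{\Y_i}(y,b)$ is then $P_i$-consistent with $\alpha$. So the inclusion is an equality, and $\alpha$ isolates $b$ over $y$, contrary to the choice of $b$.
\end{proof}

\section{Covering by Definable Sets}

It remains to compute the types $P_k$. Their definitions quantify over the relations $Y_i(M)$, which need not be definable. But an existential statement needs only finitely many witnesses, so any sufficiently large definable part of $Y_i(M)$ gives the right answer.

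\begin{definition}
A first-order formula $\varphi(x,w)$ \emph{covers} a set $S\subseteq M^n$ if for every finite $X\subseteq S$ there is a tuple $w$ from $M$ with $X\subseteq\varphi(M,w)\subseteq S$. We say that $S$ is \emph{covered} if some formula covers it.
\end{definition}

\noindent This is the kind of approximation provided by the honest definitions of Chernikov and Simon \cite{CS}, though we do not assume NIP. Write
\[ V_k=Y_1(M)\times\dots\times Y_k(M), \]
so that $V_0$ contains only the empty tuple. If each factor is covered, then so is $V_k$. Each factor is nonempty, so every $\Y_k$-formula can be effectively rewritten, equivalently in $M$, as $(\exists v_1,\dots,v_m\in V_k)\,\theta$ with $\theta$ first-order.

Fix a non-principal ultrafilter $\mathcal U$ on $\omega$ and an $\omega$-saturated elementary extension $\C$ of $M$.

\begin{lemma}\label{lem:limit}
Suppose that $\Phi(v,w)$ covers $V_k$, and let $a$ be a tuple from $M$ with $\Y_k$-type $P_k$. There is a type $q(y,w)$ such that, for every first-order $\theta$,
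\[ M\models(\exists v_1,\dots,v_m\in V_k)\,\theta(a,v_1,\dots,v_m) \iff \exists v_1\cdots\exists v_m\Bigl(\bigwedge_j\Phi(v_j,w)\wedge\theta\Bigr)\in q. \]
In particular, $P_k\le_T p$.
\end{lemma}
\begin{proof}
Choose $w_n$ so that $\Phi(M,w_n)\subseteq V_k$ and each member of $V_k$ lies in $\Phi(M,w_n)$ for all large $n$. Let $q$ consist of the formulas true of $(a,w_n)$ for $\mathcal U$-almost all $n$. If the left side holds, then the formula on the right is true of $(a,w_n)$ for all large $n$. Otherwise it is true for no $n$. Hence $P_k\le_T q\le_T p$.
\end{proof}

We will show by induction that the sets $V_k$ are covered. First we observe that one witness from $V_k$ is always enough.

\begin{lemma}\label{lem:single}
Let $\alpha$ be a $\Y_k$-formula with $M\models\alpha(c)$. There are $v\in V_k$ and a first-order $\rho$ such that $M\models\rho(c,v)$, and such that $M\models\alpha(c')$ whenever $v'\in V_k$ and $M\models\rho(c',v')$.
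\end{lemma}
\begin{proof}
For $k=0$ take $\rho=\alpha$. Let $\alpha$ be a $\Y_{k+1}$-formula, and let $u$ list witnesses for its initial quantifiers. Suppose that
\begin{equation}\label{eq:incl}
\tp^M_{\Y_k}(c',u')\subseteq\tp^M_{\Y_k}(c,u).
\end{equation}
Then the two tuples have the same first-order type. Also, for $i\le k+1$, if a subtuple of $u$ lies in $Y_i(M)$, then so does the corresponding subtuple of $u'$. Thus \eqref{eq:incl} implies $M\models\alpha(c')$.

By cofinality, there are $y\in Y_{k+1}(M)$ and a $\Y_k$-formula $\alpha'$ true of $(y,c,u)$ such that \eqref{eq:incl} holds whenever $y'\in Y_{k+1}(M)$ and $M\models\alpha'(y',c',u')$. The induction hypothesis for $\alpha'$ gives $v\in V_k$ and $\rho'(y,c,u,v)$. Take the witness $(v,y)\in V_{k+1}$ and the formula $\exists u\,\rho'$.
\end{proof}

For fixed $k$, call a first-order formula $\theta(y,v_0,y')$ \emph{sound} if $\theta(y,v_0,M)\subseteq Y_{k+1}(M)$ for all $y\in Y_{k+1}(M)$ and $v_0\in V_k$.

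\begin{lemma}\label{lem:sound}
For every finite $X\subseteq Y_{k+1}(M)$ there are $y\in Y_{k+1}(M)$, $v_0\in V_k$, and a sound $\theta$ such that $X\subseteq\theta(y,v_0,M)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:single} to the formula $\bigwedge_j Y_{k+1}(y'_j)$ and a tuple listing $X$. Project the resulting $\rho$ to each of the variables $y'_j$, and take the disjunction of the projections.
\end{proof}

The formula $\theta$ depends on $X$, and we have to replace it by one which does not. Uniformity will let us move this dependence into a parameter.

\begin{lemma}\label{lem:alluniform}
Suppose that $p$ is uniform. For every type $t(x)$ there are a formula $\psi(x,e)$ and tuples $e_0,e_1,\dots$ from $M$ such that:
\begin{enumerate}
\item $t(\C)\subseteq\psi(\C,e_n)$ for all $n$.
\item For each $\theta\in t$, we have $\psi(\C,e_n)\subseteq\theta(\C)$ for all large $n$.
\end{enumerate}
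\end{lemma}
\begin{proof}
Let $\psi_p$ witness that $p$ is uniform. Let $\xi_n$ be the conjunction of the first $n$ formulas of $p$. By compactness there are $\xi'_n\in p$ and a tuple $e$ such that $\xi'_n$ implies $\psi_p(z,e)$ and $\psi_p(z,e)$ implies $\xi_n$. This is a first-order property of $e$, so it holds of some $e_n$ from $M$.

Take $\chi$ as in \eqref{eq:power}, and let $\psi(x,e)$ be $\exists z\,(\psi_p(z,e)\wedge\chi(x,z))$. By saturation, every realization $x$ of $t$ satisfies $\chi(x,z)$ for some realization $z$ of $p$. This gives the first statement. The second follows from \eqref{eq:power} by compactness.
\end{proof}

\begin{lemma}\label{lem:main}
Suppose that $p$ is uniform. If $V_k$ is covered, then so is $Y_{k+1}(M)$.
\end{lemma}
\begin{proof}
Write $V=V_k$ and $Y=Y_{k+1}(M)$. Let $\Phi$, $a$, and $q(y,w)$ be as in Lemma \ref{lem:limit}, and note that $a\in Y$. For tuples from $\C$, let $C(y,v)$ mean that there is $w$ such that $(y,w)$ realizes $q$ and $\Phi(v,w)$ holds.

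\begin{claim}\label{cl:describe}
Let $y$ be a tuple from $M$.
\begin{enumerate}
\item[(a)] If $y\in Y$ and $v_0,v\in V$, then there is $w$ such that $(y,w)$ realizes $q$ and both $\Phi(v_0,w)$ and $\Phi(v,w)$ hold.
\item[(b)] If $C(y,v)$ holds for all $v\in V$, then $y\in Y$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), let $\xi\in\tp(y,v_0,v)$. The $\Y_k$-formula $(\exists v_0,v\in V)\,\xi$ is true of $y$, and hence of $a$. By Lemma \ref{lem:limit}, $q$ is consistent with $\xi\wedge\Phi(v_0,w)\wedge\Phi(v,w)$. Now use compactness and saturation.

For (b), let $\alpha$ be a $\Y_k$-formula true of $y$, and take $v$ and $\rho$ from Lemma \ref{lem:single}. Since $C(y,v)$ holds, $q$ contains $\exists v\,(\Phi(v,w)\wedge\rho(y,v))$. So $M\models\rho(a,v')$ for some $v'\in V$. Then $M\models\alpha(a)$, which means that $\alpha\in P_k$.
\end{proof}

\begin{claim}\label{cl:transfer}
Let $\theta$ be sound. Suppose that, in $\C$, the pair $(y,w)$ realizes $q$, and that $\Phi(v_0,w)$, $\Phi(v,w)$, and $\theta(y,v_0,y')$ hold. Then $C(y',v)$ holds.
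\end{claim}
\begin{proof}
If not, then by compactness there is $\xi\in\tp(y',v)$ which is false of every pair satisfying $C$. The type $q$ contains
\[ \exists v_0\,\exists v\,\bigl(\Phi(v_0,w)\wedge\Phi(v,w)\wedge\exists y'\,(\theta(y,v_0,y')\wedge\xi(y',v))\bigr). \]
By Lemma \ref{lem:limit}, there are $\hat v_0,\hat v\in V$ and $\hat y$ in $M$ with $M\models\theta(a,\hat v_0,\hat y)\wedge\xi(\hat y,\hat v)$. Soundness gives $\hat y\in Y$. Then $C(\hat y,\hat v)$ holds by Claim \ref{cl:describe}(a), contradicting the choice of $\xi$.
\end{proof}

Apply Lemma \ref{lem:alluniform} to $q$, obtaining $\psi(y,w,e)$ and $e_0,e_1,\dots$. Let $C_e(y,v)$ be the first-order formula $\exists w\,(\psi(y,w,e)\wedge\Phi(v,w))$. If $C(y,v)$ holds, then $C_{e_n}(y,v)$ holds for all $n$. Conversely, if $C_{e_n}(y,v)$ holds for infinitely many $n$, then $C(y,v)$ holds by saturation. Let $\Psi(y,v_0,y',e,f)$ be
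\[ \forall w\,\forall v\,\bigl(\psi(y,w,f)\wedge\Phi(v_0,w)\wedge\Phi(v,w)\rightarrow C_e(y',v)\bigr). \]
We will use $\Psi$ with $e=e_n$ and $f=e_m$, for $m$ sufficiently large compared to $n$. How large $m$ must be depends on the sound formula at hand. To serve all of them at once, let $s(e,f)$ be the type consisting of the formulas $\xi$ such that
\[ \text{for $\mathcal U$-almost all $n$, for $\mathcal U$-almost all $m$,}\quad M\models\xi(e_n,e_m). \]

\begin{claim}\label{cl:ins}
If $\theta$ is sound, then $s$ contains $\forall y\,\forall v_0\,\forall y'\,\bigl(\theta(y,v_0,y')\rightarrow\Psi(y,v_0,y',e,f)\bigr)$.
\end{claim}
\begin{proof}
Fix $n$. By Claim \ref{cl:transfer} and compactness, some $\xi(y,w)\in q$, together with $\Phi(v_0,w)$, $\Phi(v,w)$, and $\theta(y,v_0,y')$, implies $C_{e_n}(y',v)$. For all large $m$, the formula $\psi(y,w,e_m)$ implies $\xi$. So the formula in the claim is true of $(e_n,e_m)$ for all large $m$.
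\end{proof}

Now apply Lemma \ref{lem:alluniform} a second time, to $s$, obtaining $\zeta(e,f,g)$ and $g_0,g_1,\dots$. Let $\varphi(y';y,v_0,g)$ be
\[ \forall e\,\forall f\,\bigl(\zeta(e,f,g)\rightarrow\Psi(y,v_0,y',e,f)\bigr). \]

\begin{claim}\label{cl:inside}
For all $y\in Y$, $v_0\in V$, and $\ell\in\omega$, we have $\varphi(M;y,v_0,g_\ell)\subseteq Y$.
\end{claim}
\begin{proof}
Let $y'\in\varphi(M;y,v_0,g_\ell)$ and $v\in V$. Take $w$ for $y$, $v_0$, and $v$ as in Claim \ref{cl:describe}(a). Then $\psi(y,w,e_m)$ holds for every $m$.

By compactness, some formula of $s$ implies $\zeta(e,f,g_\ell)$. So for infinitely many $n$ there is $m$ such that $\zeta(e_n,e_m,g_\ell)$ holds. For these pairs we get $\Psi(y,v_0,y',e_n,e_m)$, and hence $C_{e_n}(y',v)$. Thus $C(y',v)$ holds. As $v\in V$ was arbitrary, $y'\in Y$ by Claim \ref{cl:describe}(b).
\end{proof}

Finally, let $X\subseteq Y$ be finite, and take $y$, $v_0$, and $\theta$ from Lemma \ref{lem:sound}. For large $\ell$, the formula $\zeta(e,f,g_\ell)$ implies the formula of Claim \ref{cl:ins}. Together with Claim \ref{cl:inside}, this gives
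\[ X\subseteq\theta(y,v_0,M)\subseteq\varphi(M;y,v_0,g_\ell)\subseteq Y. \]
The formula $\varphi$ was chosen independently of $X$, so it covers $Y$.
\end{proof}

We can now assemble the two theorems.

\begin{mainone}
Let $T$ be an Ehrenfeucht theory with a uniform powerful type $p$. Every countable model of $T$ has a $p$-decidable copy.
\end{mainone}
\begin{proof}
Let $M$ be a countable model, with $P_k$ and $V_k$ as above. The set $V_0$ is trivially covered, so by Lemma \ref{lem:main} and induction every $V_k$ is covered. By Lemma \ref{lem:limit}, every $P_k$ is computable from $p$. By Theorem \ref{thm:generic}, $M$ is $P_k$-generic over a tuple for some $k$. Lemma \ref{lem:generic-decidable} gives the required copy.
\end{proof}

\begin{maintwo}
Let $T$ be an almost $\omega$-categorical Ehrenfeucht theory and $p$ a powerful type of $T$. Every countable model of $T$ has a $p$-decidable copy.
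\end{maintwo}
\begin{proof}
As in the previous proof, it suffices to cover each $Y_{k+1}(M)$. For each $i$, the members of $Y_i(M)$ realize a single type. Hence the triples $(y,v_0,y')$ with $y,y'\in Y_{k+1}(M)$ and $v_0\in V_k$ realize only finitely many types. From each of these types which contains a sound formula, choose one, and let $\varphi$ be the disjunction of the chosen formulas. Then $\varphi$ is sound.

Given a finite $X\subseteq Y_{k+1}(M)$, take $y$, $v_0$, and $\theta$ from Lemma \ref{lem:sound}. For each $y'\in X$, the type of $(y,v_0,y')$ contains the sound formula $\theta$, and so it contains $\varphi$. Therefore $X\subseteq\varphi(y,v_0,M)\subseteq Y_{k+1}(M)$.
\end{proof}

\end{document}
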